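# The tensor normal model down to its existence threshold

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

We observe independent $x_1,\dots,x_n\sim\mathcal N(0,\Theta^{-1})$ in $\mathbb R^{d_1}\otimes\cdots\otimes\mathbb R^{d_k}$, where
$$\Theta=\theta\,\Theta_1\otimes\cdots\otimes\Theta_k,\qquad \det\Theta_a=1,\qquad k\ge2,\qquad d_1\ge\dots\ge d_k\ge2 .$$
Put $D=\prod_a d_a$ and $N=nD$. The maximum likelihood estimator (MLE) $\hat\Theta=\hat\theta\bigotimes_a\hat\Theta_a$ is normalized in the same way. Errors are measured in the Thompson and Fisher–Rao metrics,
$$d_{\rm op}(A,B)=\|\log (B^{-1/2}AB^{-1/2})\|,\qquad d_{\rm FR}(A,B)=\tfrac1{\sqrt2}\|\log (B^{-1/2}AB^{-1/2})\|_F .$$
The *oracle* $\Theta_a^{\rm or}$ is the MLE of $\Theta_a$ when all other factors are known. It is the inverse sample covariance of $N/d_a$ independent Gaussian vectors, scaled to determinant one. The constants $C,c>0$ are universal, and in particular independent of $k$.

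### Previous results

**Franks, Oliveira, Ramachandran and Walter** [FORW], the source paper, prove Fisher–Rao bounds when $N\gtrsim k^2d_1^3$. For $k=2$ they prove Thompson bounds, losing logarithms in both threshold and rate. They show that flip-flop needs $O(k^2d_1(1+\log\kappa)+k\log(1/\delta))$ iterations for accuracy $\delta$ and condition number $\kappa$. Their main open problem is whether $N\gtrsim k^2d_1^2$ suffices.

**He and Cheng** (2026 preprint), as I recall it, answer that question. For $N\gtrsim k^2d_1^2$ they obtain the Fisher–Rao rates of [FORW], and the sharp Thompson rate for factors of largest dimension. I could not check this reference and use no result from it. I credit it with two ideas used in Section 4: transporting a Gram bound by conjugation, and applying concentration and equivariance to a constrained MLE.

**Derksen and Makam**, and **Derksen, Makam and Walter**, determine when the MLE exists, without error bounds. For $k=2$ the condition is $N\ge d_1^2+d_2^2-\gcd(d_1,d_2)^2$. I borrow their use of castling duality.

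### New results

The first theorem shows that the MLE is accurate essentially as soon as it exists.

**Theorem 1 (sharp threshold).** Suppose that
$$N\ \ge\ d_1^2+Cd_2^2 .$$
Put $M=N-d_1^2$ and $s_2=d_2+\dots+d_k$. For each $a\ge2$ and $1\le t\le cM/s_2$, with probability at least $1-Ce^{-t}$ the MLE exists, is unique, and satisfies
$$d_{\rm op}(\hat\Theta_a,\Theta_a)\le C\sqrt{\frac{d_a(d_a+t)}M},\qquad d_{\rm op}(\hat\Theta_1,\Theta_1^{\rm or})\le C\sqrt{\frac{s_2(s_2+t)}M}.$$
The range of $t$ includes $[1,\sqrt M]$. If $d_1^2/N\to\gamma\in[0,1)$ and $d_2^2/N\to0$, then
$$d_{\rm op}(\hat\Theta,\Theta)\longrightarrow-2\log(1-\sqrt\gamma)\quad\text{in probability.}\tag{1}$$

The coefficient $1$ of $d_1^2$ is optimal, since the likelihood is unbounded when $N<d_1^2$. The Derksen–Makam condition shows that a term of order $d_2^2$ is also needed. The condition $d_2^2/N\to0$ holds whenever $nd_3\cdots d_k\to\infty$.

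**Theorem 2 (every factor matches its oracle).** Suppose $N\ge Cd_1^2$. Put $s_1=\sum_ad_a$, let $1\le t\le cN/s_1$, and define
$$\varepsilon_a=\sqrt{d_a(d_a+t)/N},\qquad \eta=d_1/\sqrt N+N^{-1/6}+\sqrt{s_1t/N}.$$
For each $a$, with probability at least $1-Ce^{-t}$,
$$d_{\rm op}(\hat\Theta_a,\Theta_a)\le C\varepsilon_a,\qquad d_{\rm op}(\hat\Theta_a,\Theta_a^{\rm or})\le C\eta\,\varepsilon_a,$$
$$d_{\rm op}(\hat\Theta,\Theta)\le C\sqrt{\frac{s_1(s_1+t)}N},\qquad d_{\rm FR}(\hat\Theta,\Theta)\le C\sqrt{\frac{\sum_ad_a^2+t}{n}} .$$

Thus, whenever $d_1^2/N\to0$, not knowing the other factors costs nothing to first order. Each factor inherits its oracle's sharp error constant and, for fixed $d_a$, its efficient normal limit. For $k=2$, the theorem removes all logarithms.

**Theorem 3 (minimax risk in every format).** Put $N_*=\min\{N,N^2/d_1^2\}$. For all $n,k,d_1,\dots,d_k$ and every $a$,
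$$\inf_{\tilde\Theta_a}\sup_\Theta\ \mathbb E\min\{1,d_{\rm op}(\tilde\Theta_a,\Theta_a)\}\ \asymp\ \min\{1,d_a/\sqrt{N_*}\},$$
with universal constants.

This includes all formats in which the MLE does not exist. It also corrects the tensor lower bound in [FORW, Theorem 4.4], which contradicts their Theorem 1.10 when $n=1$, $k=4$ and the dimensions are equal and large.

Write $\operatorname{cond}(A:B)$ for the condition number of $B^{-1/2}AB^{-1/2}$.

**Theorem 4 (polylogarithmically many iterations).** Under the hypothesis of Theorem 1, the following hold with probability at least $1-C/N$.

1. Given $\delta\in(0,1)$, a Kronecker product $\Theta^0$ and a bound $\kappa\ge\operatorname{cond}(\Theta^0:\Theta)$, greedy flip-flop with a small ridge (Section 7) reaches Thompson distance $\delta$ from $\hat\Theta$ in
$$O\big(k^2\,(N/M)\log^2(N\kappa/\delta)\big)$$
iterations. For $k=2$ no ridge is needed.
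2. An explicit initializer, using $O(\log D)$ updates on subtensors, achieves $\log\kappa=O(\log^2N)$ for every $\Theta$.

Note that $k\le\log_2N$, and $N/M\le2$ once $N\ge2d_1^2$. In that range the MLE is computed in $\operatorname{polylog}(N/\delta)$ updates, however ill-conditioned $\Theta$ is.

**Method.** We eliminate the largest factor exactly. What remains is a scaling problem for a uniformly random subspace, and $M$ is the dimension of its Grassmannian. We solve this problem for subspaces of every relative dimension.

## 2. Notation and quoted tools

In Sections 2–4, $A$ is a set of modes and
$$E=\bigotimes_{a\in A}\mathbb R^{d_a}\otimes\mathbb R^n,\qquad m=\dim E,\qquad s=\sum_{a\in A}d_a,\qquad d_*=\max_{a\in A}d_a .$$
A $d_a\times d_a$ matrix acts on $E$ through mode $a$. Let $\tau$ be the normalized trace, and put $\langle H,K\rangle_\tau=\tau(H^TK)$ and $|H|^2=\tau(H^TH)$.

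Let $\mathfrak g$ be the space of sums $H=\sum_aH_a$ with each $H_a$ traceless, not necessarily symmetric. Then
$$|H|^2=\sum_a|H_a|^2,\qquad \|H\|\le\sum_a\|H_a\|\le\sqrt s\,|H| .$$
Let $\mathfrak p\subset\mathfrak g$ be the symmetric elements, $\mathcal P=\exp\mathfrak p$, and $\mathfrak g^+=\mathfrak g\oplus\mathbb RI$.

Write $\Pi_V$ for the orthogonal projection onto $V$. We give subspaces the metric $\|\Pi_V-\Pi_{V'}\|_F$.

**Merging modes.** Repeatedly merge two modes of dimension at most $m^{1/6}$ into their tensor product. At most six modes remain, each of dimension at most
$$b=\max\{d_*,m^{1/3}\}.$$
Merging enlarges $\mathfrak g$ and preserves its norm. Since all $d_a\ge2$, we also have $s\le6b$.

We use five known results.

**(T1) Concentration** (Gromov–Milman). If $V$ is a uniform $r$-dimensional subspace of $\mathbb R^m$ and $\phi$ is $L$-Lipschitz, then
$$\Pr(|\phi(V)-\operatorname{med}\phi|>u)\le Ce^{-cmu^2/L^2}.$$

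**(T2) Maurey–Pisier inequality.** For independent standard Gaussian vectors $x,x'$ and a smooth map $\Psi$ into a normed space,
$$\mathbb E\|\Psi(x)-\mathbb E\Psi(x)\|\le\tfrac\pi2\,\mathbb E\|D\Psi(x)[x']\| .$$
Smoothness is needed only along almost every path $x\cos\alpha+x'\sin\alpha$.

**(T3) Haagerup–Thorbjørnsen and Pisier** (see the proof of [FORW, Theorem C.1]). For independent $p\times q$ standard Gaussian matrices $A_i,B_i$,
$$\mathbb E\Big\|\sum_{i\le \ell}A_i\otimes B_i\Big\|\le C\sqrt \ell\,(p+q).$$

**(T4) Gaussian matrices.** Let $G$ be $m\times r$ standard Gaussian. Then $\mathbb E\|G\|\le\sqrt m+\sqrt r$. If $m\ge4$ and $r\le m/2$, then $\mathbb E\,\sigma_{\min}(G)^{-1}\le C/\sqrt m$. If $r\le m\le N$, then $\operatorname{cond}(G^TG)\le N^C$ with probability at least $1-N^{-2}$.

**(T5) Positive matrices** (Bhatia, *Positive Definite Matrices*). Put $K=\log(P^{-1/2}QP^{-1/2})$. For $z\in[0,1]$, the geodesic point $P^{1/2}e^{zK}P^{1/2}$ is monotone in $P$ and $Q$. Moreover, $\|\log P-\log Q\|_F\le\|K\|_F$.

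## 3. A random subspace is far from invariant

**Lemma 5.** Consider a tensor space of dimension $\nu$ in which $\mathfrak g$ acts on at most twelve modes, each of dimension at most $b\le\sqrt\nu$. For independent standard Gaussian tensors $x,x'$,
$$\mathbb E\sup|\langle Hx,Kx'\rangle|\le Cb\sqrt\nu,\qquad \mathbb E\sup\big|\|Hx\|^2-\nu\big|\le Cb\sqrt\nu,$$
where the suprema are over $H,K\in\mathfrak g^+$ with $|H|=|K|=1$.

*Proof.* Absorb the scalar parts into one mode. It suffices to bound each pair of modes separately.

For $a\ne a'$, slice $x,x'$ into $\nu/(d_ad_{a'})$ matrices $A_i,B_i$ of size $d_a\times d_{a'}$. Then
$$|\langle H_ax,K_{a'}x'\rangle|\le\sqrt{d_ad_{a'}}\,\Big\|\sum_iA_i\otimes B_i\Big\|,$$
and (T3) applies.

For $a=a'$, flatten to $d_a\times(\nu/d_a)$ matrices $X,X'$. The term is at most $d_a\|X'X^T\|$. Conditioning on $X$ gives $\mathbb E\|X'X^T\|\le2\sqrt{d_a}\,\mathbb E\|X\|\le4\sqrt\nu$.

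This proves the first bound. The second follows from it by (T2). ∎

For the rest of Sections 3 and 4, $V\subset E$ is uniform of dimension $r$, and
$$M=r(m-r)\ge C_0d_*^2 .\tag{2}$$
Since $m\le2M$ and $M\ge4C_0$, taking $C_0$ large makes $b/\sqrt M$ and $s/\sqrt M$ as small as we wish.

For $r\le m/2$, call $V$ *good* if $\Pi=\Pi_V$ satisfies
$$\|(I-\Pi)H\Pi\|_F\ge\tfrac14\sqrt r\,|H|,\qquad\|H\Pi\|_F\le3\sqrt r\,|H|\qquad\text{for all }H\in\mathfrak g.\tag{3}$$

**Lemma 6.** If $r\le m/2$, then $V$ is good with probability at least $\max\{3/4,\,1-Ce^{-cM/s}\}$.

*Proof.* Over $|H|=1$, the infimum of the first norm and the supremum of the second are $2\sqrt s$-Lipschitz in $V$. By (T1), it suffices to prove (3) with constants $1/2$ and $2$, with probability $3/4$. Merge modes, and fix a small constant $\beta>0$ before choosing $C_0$.

*Case 1: $r\le\beta m$.* Let $V$ be the range of an $m\times r$ Gaussian matrix $G$. Treat its column index as an additional mode. The relative error in Lemma 5 is at most $C(b/\sqrt M+\sqrt\beta)$, which is small. So with probability $3/4$,
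$$\frac12\le\frac{\|HG-GB\|_F^2}{mr|H|^2+m\|B\|_F^2}\le2$$
for all nonzero pairs $(H,B)\in\mathfrak g\times\mathbb R^{r\times r}$.

Taking $H=0$ places the singular values of $G$ in $[\sqrt{m/2},\sqrt{2m}]$. Taking $B=0$ then gives the upper bound. The lower bound follows from
$$\|G\|\,\|(I-\Pi)H\Pi\|_F\ge\|(I-\Pi)HG\|_F=\min_B\|HG-GB\|_F .$$

*Case 2: $\beta m<r\le m/2$.* Let $\Gamma,\Gamma'$ be independent $m\times m$ standard Gaussian matrices, independent of $V$. We claim that every polynomial map $\Psi$ into a finite-dimensional normed space satisfies
$$\mathbb E\|\Psi(\Pi)-\mathbb E\Psi(\Pi)\|\le\frac C{\sqrt m}\,\mathbb E\|D\Psi(\Pi)[\Gamma]\| .\tag{4}$$

To see this, write $\Pi=G(G^TG)^{-1}G^T$ and apply (T2). The paths almost surely avoid rank-deficient matrices, which have codimension at least two. The derivative of $\Pi$ in direction $G'$ is $(I-\Pi)G'(G^TG)^{-1}G^T$ plus its transpose. Given $G$, this is a centered Gaussian matrix with covariance at most $4\sigma_{\min}(G)^{-2}I$. By Jensen's inequality, replacing it by $2\Gamma/\sigma_{\min}(G)$ can only increase the expected norm. Since $\sigma_{\min}(G)$ is independent of $\Pi$, (T4) gives (4).

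Put $Z=\Pi-(r/m)I$, which has mean zero. Suprema below are over unit $H,K\in\mathfrak g$. By (4),
$$\mathbb E\sup|\operatorname{tr}(ZHK)|\le Cm^{-1/2}\,\mathbb E\sup|\operatorname{tr}(\Gamma HK)|\le Cb.$$
For the last step, consider each pair of modes. If $a\ne a'$, the bilinear form $m^{-1/2}\operatorname{tr}(\Gamma H_aK_{a'})$ has a standard Gaussian matrix of size at most $d_a^2\times d_{a'}^2$. If $a=a'$, then $|\operatorname{tr}(\Gamma H_aK_a)|\le d_a\|\Gamma_a\|$, where the partial trace $\Gamma_a$ has independent entries of variance $m/d_a$. Both cases are bounded by (T4).

Next apply (4) twice, the second time conditionally on $\Gamma$:
$$\mathbb E\sup\big|\operatorname{tr}(ZHZK)-\mathbb E\operatorname{tr}(ZHZK)\big|\le\frac Cm\,\mathbb E\sup|\operatorname{tr}(\Gamma H\Gamma'K)|\le Cb .$$
The last step is Lemma 5 in $E\otimes E$, because $\operatorname{tr}(\Gamma H\Gamma'K)=\langle H^T\Gamma^T,\Gamma'K\rangle$.

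Expanding in $Z$, both $\|H\Pi\|_F^2$ and $\|(I-\Pi)H\Pi\|_F^2$ therefore have expected uniform deviation at most $Cb$ from their means. The first mean is $r$. With $u$ uniform on the unit sphere, the second is
$$\frac{r(m-r)}{m-1}\,\mathbb E\big(\|Hu\|^2-\langle u,Hu\rangle^2\big)\ge\frac{r(m-r)}{m-1}\Big(1-\frac2{m+2}\Big)\ge\frac r3 .$$
Finally, $b/r\le b/(\beta\sqrt M)$ is small, so Markov's inequality finishes the proof. ∎

## 4. Scaling a random subspace

For a matrix $U$ whose columns are an orthonormal basis of $V$, define
$$F_V(P)=\log\det(U^TPU),\qquad P\in\mathcal P.$$

**Proposition 7.** Assume (2). Let $a\in A$ and $1\le t\le cM/s$. With probability at least $1-Ce^{-t}$, $F_V$ has a unique minimizer $e^H$, with $\|H\|<1$ and
$$\|H_a\|\le C\sqrt{\frac{d_a(d_a+t)}M},\quad\|H\|\le C\sqrt{\frac{s(s+t)}M},\quad|H|\le C\sqrt{\frac{\sum_{a'\in A}d_{a'}^2+t}M}.\tag{5}$$
On the same event, $|F_V(e^H)|\le Cr|H|^2$, and the projection $\hat\Pi$ onto $e^{H/2}V$ satisfies
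$$\|(I-\hat\Pi)K\hat\Pi\|_F^2\ge c\frac Mm|K|^2,\qquad\|K\hat\Pi\|_F^2\le Cr|K|^2\qquad(K\in\mathfrak p).\tag{6}$$

The next lemma converts Euclidean stability into operator norm bounds. Let $\mathcal O$ be the group of Kronecker products of orthogonal matrices on the modes in $A$.

**Lemma 8.** Let $\mathcal G$ be an $\mathcal O$-invariant set of subspaces of probability at least $1/2$. Let $W:\mathcal G\to(\mathfrak p,|\cdot|)$ be $L$-Lipschitz, with $W(oV)=oW(V)o^T$ for $o\in\mathcal O$. Fix $a\in A$ and $t\ge1$. Outside an event of probability $Ce^{-t}$, if $V\in\mathcal G$ then $W(V)$ satisfies (5) with $M$ replaced by $m/L^2$.

*Proof.* Each component of $\mathbb E[W1_{\mathcal G}]$ is traceless and commutes with all orthogonal matrices. Hence $\mathbb E[W1_{\mathcal G}]=0$.

Fix $K\in\mathfrak p$, and extend $\langle W,K\rangle_\tau$ to an $L|K|$-Lipschitz function $\phi$ on the whole Grassmannian. By (T1),
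$$\tfrac12|\operatorname{med}\phi|\le\big|\mathbb E[(\phi-\operatorname{med}\phi)1_{\mathcal G}]\big|\le CL|K|/\sqrt m .$$
So for $u\ge1$,
$$\Pr\big(V\in\mathcal G,\ |\langle W,K\rangle_\tau|>CL|K|\sqrt{u/m}\big)\le Ce^{-u}.$$

Take $1/4$-nets of the unit spheres of the $\mathbb R^{d_a}$, of sizes at most $9^{d_a}$. Then $\|W_a\|\le2\max_v|v^TW_av|$. Also $v^TW_av=\langle W,K_{a,v}\rangle_\tau$, where $K_{a,v}=d_avv^T-I$ and $|K_{a,v}|^2\le d_a$. A union bound gives the first estimate.

For the second, use the at most $18^s$ matrices $\sum_a\pm K_{a,v_a}$, each of squared norm at most $s$. For the third, use a $1/2$-net of the unit sphere of $\mathfrak p$. ∎

*Proof of Proposition 7.*

**Step 1: duality.** Since $\det P=1$, Jacobi's identity for complementary minors gives $F_V(P)=F_{V^\perp}(P^{-1})$. Also $(P^{1/2}V)^\perp=P^{-1/2}V^\perp$, and the second bound in (6) is trivial for $r>m/2$. We may therefore assume $r\le m/2$.

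**Step 2: convexity.** Let $g$ be an invertible Kronecker product and $K\in\mathfrak p$. Differentiating $z\mapsto F_V(g^Te^{zK}g)$ at zero gives first and second derivatives
$$\operatorname{tr}(\Pi_{gV}K)\qquad\text{and}\qquad\|(I-\Pi_{gV})K\Pi_{gV}\|_F^2 .\tag{7}$$
At other $z$, replace $g$ by $e^{zK/2}g$. In particular, $F_V$ is geodesically convex.

Suppose $\|g^{\pm1}\|\le e$. An orthonormal basis of $gV$ is $gUR$, for a matrix $R$ with $\|R^{\pm1}\|\le e$. For $K\in\mathfrak g$, put $K'=g^{-1}Kg$. Then $K'\in\mathfrak g$, $|K'|\asymp|K|$, and
$$K(gUR)-(gUR)B=g\,(K'U-URBR^{-1})\,R .$$
Minimizing over $B$, or taking $B=0$, shows that if $V$ is good then $gV$ satisfies (3) with different universal constants. Likewise, the identity $\|\Pi_V-\Pi_{V'}\|_F=\sqrt2\min_B\|U-U'B\|_F$ gives
$$\|\Pi_{gV}-\Pi_{gV'}\|_F\le C\|\Pi_V-\Pi_{V'}\|_F .$$

The compact set $\mathcal B=\{P\in\mathcal P:\|\log P\|\le1\}$ is geodesically convex by (T5). For good $V$, the second derivative in (7) lies between $cr|K|^2$ and $Cr|K|^2$ throughout $\mathcal B$. So $F_V$ has a unique minimizer $e^{H(V)}$ on $\mathcal B$.

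**Step 3: stability.** Let $V,V'$ be good. Put $g=e^{H(V')/2}$, and write $e^{H(V)}=ge^Kg$. Along $ge^{zK}g$, the derivative of $F_{V'}$ at $0$ is nonnegative. The derivative of $F_V$ at $1$ is nonpositive, so its derivative at $0$ is at most $-cr|K|^2$.

Set $\Pi=\Pi_{gV}$ and $\Pi'=\Pi_{gV'}$. Using $\Pi-\Pi'=\Pi(\Pi-\Pi')+(\Pi-\Pi')\Pi'$, we get
$$cr|K|^2\le\operatorname{tr}((\Pi'-\Pi)K)\le\|\Pi-\Pi'\|_F\big(\|K\Pi\|_F+\|K\Pi'\|_F\big)\le C\sqrt r\,|K|\,\|\Pi_V-\Pi_{V'}\|_F .$$
By (T5), $|H(V)-H(V')|\le|K|$. Thus $H$ is $C/\sqrt r$-Lipschitz on the good set.

**Step 4: the constraint is inactive.** The good set is $\mathcal O$-invariant, and $H$ is equivariant by uniqueness. Since $rm\ge M$, Lemmas 6 and 8 give (5).

For $c$ small and $C_0$ large, (5) forces $\|H\|<1$. So $e^H$ is a critical point with positive Hessian, and by convexity it is the unique global minimizer. Step 2 gives (6). Taylor expansion from $e^H$ to $I$, where $F_V(I)=0$, gives the bound on $|F_V(e^H)|$. ∎

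## 5. Proofs of Theorems 1 and 2

The MLE and the oracles are equivariant under changes of basis in each mode, and both metrics are invariant. We may therefore take $\Theta=I$.

### Proof of Theorem 1

Take $A=\{2,\dots,k\}$ and $m=N/d_1$. Flatten the data to an $m\times d_1$ Gaussian matrix $X$. Its range $V$ is uniform, and $d_1(m-d_1)=M$.

Write a candidate precision matrix as $Q\otimes P$, with $P\in\mathcal P$ and the scale absorbed into $Q$. Up to a constant, twice the negative log-likelihood is
$$\operatorname{tr}(QX^TPX)-m\log\det Q .$$
Its unique minimizer in $Q$ is $m(X^TPX)^{-1}$. The resulting value is $mF_V(P)$ plus a term independent of $P$. Proposition 7 now gives existence, uniqueness and the bounds for $a\ge2$. The range of $t$ includes $[1,\sqrt M]$ because $s/\sqrt M$ is small.

For the first factor,
$$e^{-\|H\|}X^TX\preceq X^Te^HX\preceq e^{\|H\|}X^TX.\tag{8}$$
After normalizing determinants, this gives $d_{\rm op}(\hat\Theta_1,\Theta_1^{\rm or})\le2\|H\|$. It also gives
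$$\big|d_{\rm op}(\hat\Theta,I)-\|\log(X^TX/m)\|\big|\le2\|H\|.$$

In the regime of (1), $s/\sqrt M\le6b/\sqrt M\to0$, so $\|H\|\to0$ in probability. Since $d_1/m\to\gamma$, the extreme eigenvalues of $X^TX/m$ converge to $(1\pm\sqrt\gamma)^2$, by the theorems of Geman and Silverstein. This proves (1). ∎

### Proof of Theorem 2

Now take $A=\{1,\dots,k\}$, $m=N$ and $r=1$. Let $x\in E$ be the whole data tensor, $u=x/\|x\|$ and $V=\mathbb Ru$. Eliminating the scale as above shows that $\hat\Theta_a=e^{H_a}$, where $e^H$ minimizes $F_V$, and that
$$\log\hat\theta=-\log(\|x\|^2/N)-F_V(e^H).$$
By Proposition 7 and chi-square concentration, $|\log\hat\theta|\le C\sqrt{t/N}+C|H|^2$ with the required probability. Also $d_{\rm FR}(\hat\Theta,I)^2=\frac D2(\log^2\hat\theta+|H|^2)$. So (5) gives every claim except the oracle comparison.

For that comparison, define $\mu(u)\in\mathfrak p$ by $\langle\mu(u),K\rangle_\tau=\langle u,Ku\rangle$ for all $K\in\mathfrak p$. The matrix $I+\mu_a(u)$ is proportional to the oracle's sample covariance. We show that $H+\mu$ has a small Lipschitz constant.

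Let $\mathcal G'$ be the set of good lines such that
$$\|H\|\le C\eta,\qquad \big|\|Ku\|-|K|\big|\le C\eta|K|\quad\text{for all }K\in\mathfrak g.$$
This set is $\mathcal O$-invariant and has probability at least $1-Ce^{-t}$. The first condition follows from (5). For the second, the supremum over unit $K$ has median at most $Cb/\sqrt N$ by Lemma 5 and is $\sqrt s$-Lipschitz, so (T1) applies.

We may assume $\Pr(\mathcal G')\ge1/2$, since the theorem is vacuous for bounded $t$ after enlarging $C$. The hypotheses make $\eta$ small. By polarization, on $\mathcal G'$,
$$\langle Ku,K'u\rangle=\langle K,K'\rangle_\tau+O(\eta|K||K'|)\qquad(K,K'\in\mathfrak g).\tag{9}$$
If $g\in\mathcal P$ and $\|\log g\|=O(\eta)$, then also
$$gKgu=g^2(g^{-1}Kg)u=Ku+O(\eta|K|),\tag{10}$$
because $g^{-1}Kg-K$ lies in $\mathfrak g$ and has norm $O(\eta|K|)$.

Take two lines in $\mathcal G'$, represented by $u,u'$ with $\langle u,u'\rangle\ge0$. Then $\|u-u'\|$ is at most the distance between the lines. Let $e^H,e^{H'}$ be their minimizers, and put
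$$g_z=\exp\big(\tfrac12(H'+z(H-H'))\big).$$
Duhamel's formula gives $\dot g_z=g_zJ_z$, where
$$J_z=\tfrac12\int_0^1g_z^{-w}(H-H')g_z^{w}\,dw\in\mathfrak g,\qquad|2J_z-(H-H')|\le C\eta|H-H'| .$$
For unit $K\in\mathfrak p$, (9) and (10) yield
$$\langle g_1u,Kg_1u\rangle-\langle g_0u,Kg_0u\rangle=2\int_0^1\langle J_zu,g_zKg_zu\rangle\,dz=\langle H-H',K\rangle_\tau+O(\eta|H-H'|)$$
and
$$\langle g_0u,Kg_0u\rangle-\langle g_0u',Kg_0u'\rangle=\langle u-u',g_0Kg_0(u+u')\rangle=\langle\mu(u)-\mu(u'),K\rangle_\tau+O(\eta\|u-u'\|).$$
The left sides sum to zero, by stationarity of the two minimizers. Since $H$ is $C$-Lipschitz by Step 3, $H+\mu$ is $C\eta$-Lipschitz on $\mathcal G'$. It follows that $\mu$ is $C$-Lipschitz there.

Lemma 8 now gives $\|H_a+\mu_a\|\le C\eta\varepsilon_a$ and $\|\mu_a\|\le C\varepsilon_a\le C\eta$. Since $\mu_a$ is traceless, $\log\Theta_a^{\rm or}=-\mu_a+O(\|\mu_a\|^2)$. Therefore $\|H_a-\log\Theta_a^{\rm or}\|\le C\eta\varepsilon_a$. Both matrices have bounded norm, so their exponentials are at Thompson distance at most $C\eta\varepsilon_a$. ∎

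## 6. Proof of Theorem 3

Put $m=N/d_1$, so that $N_*=\min\{N,m^2\}$.

### Lower bound

With $\nu$ Gaussian samples in dimension $d\ge2$, the minimax risk for a precision matrix of determinant one is at least $c\min\{1,\sqrt{d/\nu}\}$. Indeed, take the matrices $\exp(\delta(vv^T-I/d))$, for at least $\max\{2,e^{cd}\}$ unit vectors $v$ with pairwise inner products at most $1/2$ in absolute value. For $\delta\le1$ they are $c\delta$-separated, and the sample laws have pairwise relative entropy at most $C\nu\delta^2$. Apply Fano's inequality, or Le Cam's two-point bound for bounded $d$.

Revealing the other factors gives $\nu=N/d_a$. This proves the lower bound unless $d_1>m$ and $a\ge2$.

In that case we adapt the idea of [FORW, Lemma 4.3]. Take the first covariance factor to be $T^TT$, where
$$T=\begin{pmatrix}I_m&B\\0&I\end{pmatrix}.$$
The flattened data are $[Y,\ YB+Y']$, where $[Y,Y']$ has first factor $I$. The $m\times m$ matrix $Y$ is almost surely invertible.

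Give $B$ independent $\mathcal N(0,\sigma^2)$ entries. Since $YB+Y'=Y(B+Y^{-1}Y')$, the total variation distance between the data and $[Y,YB]$ tends to zero as $\sigma\to\infty$. This holds for each of our finitely many hypotheses. The pair $[Y,YB]$ can be simulated from $Y$, which contains $m^2/d_a$ samples for mode $a$. The lower bound follows.

### Upper bound

We may assume $d_a\le c_1\sqrt{N_*}$ for a small constant $c_1$. Estimators output $I$ when they are undefined. If $a=1$, integrate the tail bound of Theorem 2.

If $a\ge2$, keep only $r=\min\{d_1,\lfloor m/2\rfloor\}$ coordinates of mode 1. The other factors are unchanged, and $r(m-r)\ge N_*/6$. If $N_*\ge6C_0d_2^2$, Proposition 7 applies as in the proof of Theorem 1. Integrating its tail gives risk at most $Cd_a/\sqrt{N_*}$.

Otherwise,
$$d_2^2\,nd_3\cdots d_k\le N_*<6C_0d_2^2 .$$
For small $c_1$, this forces $a\ge3$ and $d_a<6C_0$. It then suffices to apply the following lemma to a subtensor, with $d=d_2$ and $q=d_a$.

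**Lemma 9.** From one tensor normal sample of format $d\times d\times q$, the last factor can be estimated with risk at most $C_q/d$.

*Proof.* We may assume $d$ is large in terms of $q$. Let $X_1,\dots,X_q$ be the $d\times d$ slices, and put $X(v)=\sum_iv_iX_i$. Integrals below use the uniform probability measure on $S^{q-1}$. Our estimator minimizes
$$\Psi(P)=\frac1d\int\log|\det X(P^{1/2}u)|\,du$$
over positive definite $P$ with $\det P=1$.

The first two factors change $\Psi$ only by a constant. By rotation invariance, $P^{1/2}$ may be replaced by any $g$ with $gg^T=P$, so the estimator is equivariant in the third factor. We may thus take $X$ standard Gaussian.

Let $\xi(u)$ be $\log|\det X(u)|$ minus its mean. Up to a constant,
$$\Psi(e^H)=\psi(H)+\frac1d\int\xi\,p_H,\qquad\psi(H)=\frac12\int\log\langle u,e^Hu\rangle\,du.$$
Here $p_H(u)=\langle u,e^{-H}u\rangle^{-q/2}$ is the density of $e^{H/2}v/\|e^{H/2}v\|$ for uniform $v$. On traceless $H$, the function $\psi$ is convex along rays and has a nondegenerate minimum at zero. Hence
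$$\psi(H)\ge c_q\min\{\|H\|^2,\|H\|\}.$$

*Localization.* The variable $|\det X(u)|$ is a product of independent $\chi_1,\dots,\chi_d$ variables. The formula $\mathbb E\chi_j^z=2^{z/2}\Gamma(\frac{j+z}2)/\Gamma(\frac j2)$ gives
$$\log\mathbb Ee^{\pm\xi(u)/2}\le\sum_{j\le d}C/j.$$
So $\int e^{|\xi|/2}\le d^C$ with probability at least $1-1/d$. On this event, Jensen's inequality and $p_H\le e^{q\|H\|/2}$ give
$$\int|\xi|\,p_H\le q\|H\|+C\log d\quad\text{for all }H.$$
For large $d$, a minimizer therefore exists, and every minimizer has $\|H\|\le1$.

*Local error.* Let $(Y_j)_{j\ge1}$ be orthonormal spherical harmonics, ordered by degree. Smoothness of $p_H$ gives $|\langle p_H-1,Y_j\rangle|\le C_q\|H\|j^{-2}$ for $\|H\|\le1$. Comparing a minimizer with $I$ yields
$$\|H\|\le\frac{C_q}d\sum_jj^{-2}|\langle\xi,Y_j\rangle| .$$
Write $\mathbb E\,\xi(u)\xi(v)=\mathcal K(\langle u,v\rangle)$. We claim that
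$$|\mathcal K'(\varrho)|\le C/(1-\varrho^2).\tag{11}$$
Since $\mathcal K(0)=0$, this bounds the kernel by an integrable logarithmic singularity, uniformly in $d$. Schur's test then gives $\mathbb E\langle\xi,Y_j\rangle^2\le C_q$, which proves the lemma.

*Proof of (11).* For scalar standard Gaussians with correlation $y$, the Hermite expansion gives
$$h(y):=\operatorname{Cov}(\log|\zeta|,\log|\zeta'|)=\sum_{j\ge1}h_jy^{2j},\qquad h_j\ge0,\quad\sum_jh_j<\infty.$$
Since $jy^{2j-2}\le(1-y^2)^{-1}$, we have $|h'(y)|\le C|y|/(1-y^2)$.

Take two standard Gaussian $d\times d$ matrices whose $i$th rows have entrywise correlation $\varrho_i$. The covariance of their log absolute determinants is a convergent power series on $(-1,1)^d$. Let $G,G'$ be their first $d-1$ rows, and let $z$ be the inner product of unit null vectors of $G$ and $G'$. Conditioning on $G,G'$ shows that the covariance is $\mathbb E\,h(\varrho_dz)$ plus a term independent of $\varrho_d$. Set all $\varrho_i=\varrho$. By symmetry among the rows,
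$$|\mathcal K'(\varrho)|=d\,|\mathbb E[z\,h'(\varrho z)]|\le Cd\,\mathbb E\frac{z^2}{1-z^2}.$$

Given $G$, rotate its null vector to $e_d$. Then $G'=[B,\sqrt{1-\varrho^2}\,y]$, with $y$ a standard Gaussian vector independent of $B$, and
$$\frac{z^2}{1-z^2}=\frac1{(1-\varrho^2)\,y^T(BB^T)^{-1}y}.$$
In the expectation, replace $y$ by an independent copy $\tilde y$, and then use $BB^T\preceq G'G'^T$. By Hotelling's identity, $\tilde y^T(G'G'^T)^{-1}\tilde y$ is distributed as a ratio $\chi^2_{d-1}/\chi^2_2$ of independent variables. Its reciprocal has mean $2/(d-3)$. This proves (11). ∎

## 7. Proof of Theorem 4

Work on the event of Proposition 7 used for Theorem 1, with $t=\sqrt M$. Since $N\le m^2\le4M^2$, it has probability at least $1-C/N$. By (8) and (T4), we may also assume
$$\hat\kappa:=\operatorname{cond}(\hat\Theta:\Theta^0)\le N^C\kappa.$$

**The algorithm.** Whiten the data by $\Theta^0$, and rescale so that $\rho=N^{-1}\sum_ix_ix_i^T$ has trace one. Put $\epsilon=(\delta/(N\kappa))^{C_1}$ for a large constant $C_1$, and define
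$$f(\Omega)=\operatorname{tr}(\rho\Omega)-\tau(\log\Omega),\qquad f_\epsilon(\Omega)=f(\Omega)+\epsilon\,\tau(\Omega).$$
The MLE minimizes $f$ over Kronecker products. Start at $\Omega=I$. In each iteration, compute the minimizer of $f_\epsilon$ over each single factor, and keep the best of these $k$ updates. With $\Omega_{-a}$ the product of the other factors, the update in mode $a$ is
$$\Omega_a^{-1}\leftarrow d_a\operatorname{tr}_{-a}(\rho\,\Omega_{-a})+\epsilon\,\tau(\Omega_{-a})I ,$$
where $\operatorname{tr}_{-a}$ is the partial trace over the other modes.

**The iterates stay in a ball of logarithmic radius.** The first term of the update is positive semidefinite, with norm at most $D\tau(\Omega_{-a})$. So every factor has condition number at most $1+D/\epsilon$.

After each update, $\operatorname{tr}((\rho+\epsilon I/D)\Omega)=1$. Also $\operatorname{tr}(\rho\hat\Theta)=1$. These identities fix the scales, and every iterate satisfies
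$$d_{\rm op}(\Omega,\hat\Theta)\le R:=k\log(1+D/\epsilon)+\log\hat\kappa+1=O(k\log(N\kappa/\delta)).$$

**Quadratic growth on that ball.** Put $\hat\rho=\hat\Theta^{1/2}\rho\hat\Theta^{1/2}$. Up to orthogonal changes of basis in the modes, the data whitened by $\hat\Theta$ equal $\sqrt m\,U$, where $U^TU=I$ and $UU^T=\hat\Pi$. Let $S=S_1+K$, with $S_1$ symmetric on mode 1 and $K\in\mathfrak p$ on the other modes. By (6),
$$\alpha^2:=\operatorname{tr}(\hat\rho S^2)=d_1^{-1}\|KU+US_1\|_F^2\ge c\frac MN|K|^2,\qquad|S_1|\le\alpha+C|K| .$$
Hence $\operatorname{tr}(\hat\rho S^2)\ge\lambda|S|^2$, with $\lambda=cM/N\le1$.

Stationarity gives $\operatorname{tr}(\hat\rho S)=\tau(S)$. Also $e^y-1-y\ge y^2/(2+R)$ for $y\ge-R$. So for $\Omega=\hat\Theta^{1/2}e^S\hat\Theta^{1/2}$ with $\|S\|\le R$,
$$f(\Omega)-f(\hat\Theta)=\operatorname{tr}\big(\hat\rho\,(e^S-I-S)\big)\ge\frac{\lambda|S|^2}{2+R}.\tag{12}$$
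The loss in $R$ is only linear, which is what gives the polylogarithmic iteration count.

**Contraction.** Put $\Delta=f_\epsilon(\Omega)-f(\hat\Theta)$ and $\omega=\epsilon\tau(\hat\Theta)\le\epsilon\hat\kappa$. Write $\hat\Theta=\Omega^{1/2}e^J\Omega^{1/2}$, where $J=\sum_aJ_a$ and $J_a$ is traceless for $a\ge2$. Taking normalized partial traces shows $\|J_a\|\le2R$. By (12),
$$\sum_a|J_a|^2=|S|^2\le(2+R)\Delta/\lambda .$$

Set $h=\lambda/(4(2+R))$. The trial update $\Omega^{1/2}(I+hJ_a)\Omega^{1/2}$ changes only factor $a$. Since $-\log(1+y)\le-y+y^2$ for $|y|\le1/2$, the resulting change in $f_\epsilon$ is at most $h\ell_a+h^2|J_a|^2$, where $\ell_a$ is the derivative in direction $J_a$.

Geodesic convexity gives $\sum_a\ell_a\le f_\epsilon(\hat\Theta)-f_\epsilon(\Omega)=\omega-\Delta$. The chosen update is at least as good as the average trial update. Therefore
$$\Delta_{\rm new}-2\omega\le\Big(1-\frac h{2k}\Big)(\Delta-2\omega).$$
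Initially $\Delta\le1+\log\hat\kappa$. By (12), $d_{\rm op}(\Omega,\hat\Theta)^2\le D(2+R)\Delta/\lambda$. For $C_1$ large, this is at most $\delta^2$ after $O\big((k/h)\log(N\kappa/\delta)\big)$ iterations, which is the claimed bound.

**No ridge for $k=2$.** Take $\epsilon=0$. Each update applies a positive linear map and then inverts, and the factors of $\hat\Theta$ satisfy the same relations. So each factor keeps condition number at most $\hat\kappa$ relative to its MLE. Together with $\operatorname{tr}(\hat\rho e^S)=1$, this gives $\|S\|\le2\log\hat\kappa$. The argument above applies with $R=1+2\log\hat\kappa$ and $\omega=0$. The greedy rule then simply alternates.

**The initializer.** Consider one unregularized update on a subtensor. Suppose the weight used in the other modes has condition number $\kappa'$ relative to their true precision matrix. As in (8), the updated factor has relative condition number at most $\kappa'\operatorname{cond}(G^TG)$, where $G$ is the correctly whitened flattening. This inequality is deterministic, so data may be reused. By (T4), each update loses a factor at most $N^C$, provided $G$ has at least as many rows as columns.

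Suppose first that $n\ge2$. For each $a\ge2$, restrict the samples to $d_a\times d_a$ matrices in modes $1$ and $a$, fixing all other indices. A leading $1\times1$ covariance block is known up to scale. Given an estimate of a leading $j\times j$ block in one mode, one update estimates the leading block of size $\min\{2j,d_a\}$ in the other. After $O(\log d_a)$ alternating updates, we have estimated $\Theta_a$ with relative condition number $N^{O(\log d_a)}$.

Finally, update mode 1 using all the data. Then $\log\kappa=O(\log N\log D)$, and a union bound gives failure probability $O(1/N)$.

If $n=1$, the hypothesis forces $k\ge3$. For each $a$, we use two approximately whitened slices of a third mode in place of two samples. To whiten them, take a $2\times2\times2$ corner $x$ in these three modes. Almost surely there are unique matrices
$$T_i=\begin{pmatrix}1&0\\ *&t_i\end{pmatrix},\qquad t_i>0,$$
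such that $y=(T_1\otimes T_2\otimes T_3)x$ satisfies
$$y_{100}=y_{010}=y_{001}=0,\qquad|y_{110}|=|y_{101}|=|y_{011}|=|y_{000}|.$$
One first eliminates the three entries and then solves for the three products $t_it_j$.

Let $L_i$ be the lower Cholesky factors of the corner's covariance factors. By uniqueness, $T_iL_i$ is, up to scale, the same construction applied to a standard Gaussian corner. Its squared entries are absolute values of fixed rational functions of eight Gaussians. The Carbery–Wright inequality states that $\Pr(|p|\le u\|p\|_2)\le C\ell u^{1/\ell}$ for a nonzero polynomial $p$ of degree $\ell$ in Gaussians. With Markov's inequality, it gives $\operatorname{cond}(T_iL_i)\le N^C$ with probability at least $1-N^{-2}$.

Using the transformed slices therefore costs one more factor $N^C$ per update, and the bound on $\log\kappa$ is unchanged. ∎

## 8. What remains open

The constant multiplying $d_2^2$ in Theorem 1 is not sharp. For example, the theorem does not decide whether the MLE has bounded Thompson error for $d\times d$ matrices with exactly three samples. Theorem 4 counts updates in exact arithmetic, and for $k\ge3$ I have not proved its bound without the ridge.
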